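\documentclass[a4paper,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\arccot}{arccot}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}

\title{A P\'olya inequality for the scattering phase of a perturbed half-plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the analogue of P\'olya's conjecture for scattering by a locally perturbed Dirichlet wall in the plane. If an open set has connected complement and agrees with a half-plane outside a disc, then its spectral shift function is bounded below by the Weyl term at almost every energy. No regularity is assumed, and no boundary term can be added to the bound. The result extends P\'olya's inequality for bounded simply connected domains to a problem with continuous spectrum. We also show that no periodic wall carries more states than the flat one, in any range of energies.
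\end{abstract}

\section{Introduction}
Weyl's law says that the number $N_D(\lambda)$ of Dirichlet eigenvalues not exceeding $\lambda$ of a bounded domain $D\subset\mathbb{R}^2$ is asymptotic to $|D|\lambda/4\pi$. P\'olya conjectured that
\begin{equation}\label{polya}
N_D(\lambda)\leq\frac{|D|}{4\pi}\,\lambda\qquad\text{for all }\lambda>0,
\end{equation}
and proved this for tiling domains \cite{Polya}. An integrated form of \eqref{polya} holds for all domains (cf. \cite{Berezin}, \cite{LiYau}), and the disc was treated by Filonov, Levitin, Polterovich and Sher \cite{FLPS}. Recently Tang and Wang \cite{TW} proved \eqref{polya} for all bounded simply connected domains. They attach a unitary operator, the boundary monodromy, to the curve $\partial D$ and count the crossings of its eigenphases while $D$ is grown from a point. Baur \cite{Baur} then showed that these eigenphases give the difference of the two sides of \eqref{polya} exactly.

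On an unbounded domain the counting function is replaced by Krein's spectral shift function $\xi$. It is also called the scattering phase, since $e^{-2\pi i\xi(\lambda)}$ is the determinant of the scattering matrix \cite{BirmanKrein}. With our sign convention, $\xi(\lambda)$ is the number of states below $\lambda$ that an obstacle $K$ removes. The Weyl law $\xi(\lambda)\sim|K|\lambda/4\pi$ and its refinements were established in \cite{JensenKato}, \cite{PetkovPopov}, \cite{Robert}, among other works. Computations of Galkowski, Marchand, Wang and Zworski \cite{GMWZ} show that the asymptotics is accurate down to low energies. This leads to P\'olya's question for the continuous spectrum: is the Weyl term a bound for $\xi$ at all energies?

We know of no answer to this question for any general class of obstacles, nor of a place where it is stated as a conjecture. It is known that $\xi$ increases with the obstacle \cite{HeltonRalston}, and that the interior eigenvalues can be read off from the scattering matrix \cite{EP1}. However, the lower bound which comes from the interior problem is $\xi\geq N_K$, and by \eqref{polya} it falls short of the Weyl term.

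In this work we answer the question for perturbations of a straight wall. We identify $\mathbb{R}^2$ with $\C$ and write $\Hp=\{\im z>0\}$. An open set $\Omega\subset\C$ is called a \emph{perturbed half-plane} if $\C\setminus\Omega$ is connected and the symmetric difference $\Omega\triangle\Hp$ is bounded. Thus the wall may have bumps, grooves, overhangs and cavities of any shape. We set
\[A(\Omega)=|\Hp\setminus\Omega|-|\Omega\setminus\Hp|\]
and denote by $\xi_\Omega$ the spectral shift function of the Dirichlet Laplacians of $\Omega$ and $\Hp$.

\begin{theorem*}
For every perturbed half-plane $\Omega$,
\[\xi_\Omega(\lambda)\geq\frac{A(\Omega)}{4\pi}\,\lambda\qquad\text{for almost every }\lambda>0.\]
\end{theorem*}

The words ``almost every'' are needed only because $\xi_\Omega$ is defined as a locally integrable function. For a cavity buried below a flat wall the theorem reduces to \eqref{polya}. It cannot be obtained by applying \eqref{polya} to a large truncation of $\Omega$, as this loses a term of the order of the perimeter. Our inequality has no such term to spare: for a long rectangular bump the difference of its two sides stays bounded in the mean. This sharpness allows us to compare boundary terms. A flat Dirichlet wall lowers the counting function by $\sqrt\lambda/4\pi$ per unit length, which is the second term in Weyl's law, and we obtain the following result (see Theorem \ref{mainII} for the precise statement).

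\begin{theorem*}
Relative to the Weyl term, a connected periodic Dirichlet wall removes at least $\sqrt{\lambda}/4\pi$ states below $\lambda$ per unit horizontal length, in the sense of measures in $\lambda$.
\end{theorem*}

We use the monodromy of \cite{TW}, the inequality \eqref{polya} for simply connected domains, and the formula of \cite{Baur}. The use of single layer potentials to study the scattering phase goes back to Eckmann and Pillet \cite{EP1}, \cite{EP2}. Our new ingredient is Proposition \ref{energy}, which computes the half-plane Green's function on the boundary sources produced by the monodromy. The result is the Cayley transform of the monodromy minus a perfect square. Both halves of this square need the reflected wave. For this reason the argument does not settle the question for an obstacle in the free plane. We do not treat disconnected walls or Neumann conditions either.

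The second section introduces the spectral shift function and a finite rank lower bound for it, and the third one recalls the boundary monodromy. We state the main theorems in the fourth section and prove them in the fifth. The sixth section contains two examples. Two appendices collect the facts on Krein's function and on Sommerfeld's integrals that we need.

\section{The spectral shift function}
We first define $\xi_\Omega$ by heat traces, which behave well under changes of the domain. Afterwards we estimate it from below for polygons.

\subsection{Heat traces and the excess}
For an open set $U\subset\C$, let $H_U$ be its Dirichlet Laplacian. Let $T_U(t)$ be the operator $e^{-tH_U}$ extended by zero to $L^2(\C)$, and let $p^U_t$ be its kernel. This is the transition density of Brownian motion with generator $\Delta$, killed on leaving $U$ (cf. \cite{Simon}).

\begin{lemma}\label{traceclass}
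Let $U\neq U'$ be open sets such that $U\triangle U'$ is bounded, and let $d(z)=\dist(z,U\triangle U')$. Then, with an absolute constant $C$,
\[\|T_U(t)-T_{U'}(t)\|_1\leq\frac{C}{t}\int_\C e^{-d(z)/\sqrt t}\,dz,\qquad
\tr\big(T_U(t)-T_{U'}(t)\big)=\int_\C\big(p^U_t-p^{U'}_t\big)(z,z)\,dz,\]
where $dz$ denotes the area element.
\end{lemma}

\begin{proof}
Put $T=T_U(t/2)$, $T'=T_{U'}(t/2)$ and $m=e^{d/(2\sqrt t)}$. The integral $\int|p^U_{t/2}-p^{U'}_{t/2}|(z,w)\,dw$ is at most the probability that a path travels the distance $d(z)$ by the time $t/2$. Hence it is at most $Ce^{-2d(z)/\sqrt t}$. Since both kernels are bounded by $1/(2\pi t)$, the squared Hilbert--Schmidt norms of $m(T-T')$, $m^{-1}T$ and $m^{-1}T'$ are at most $Ct^{-1}\int e^{-d/\sqrt t}\,dz$. Both claims now follow from
\[T^2-T'^2=(Tm^{-1})\big(m(T-T')\big)+\big((T-T')m\big)(m^{-1}T').\qedhere\]
\end{proof}

Let $\Omega$ be a perturbed half-plane. We apply Krein's theorem (Appendix \ref{appKrein}) to the pair $T_\Hp(1),T_\Omega(1)$ and substitute $e^{-\lambda}$ for the spectral variable. This gives the function in the following definition. It is unique because a finite measure on $[0,1]$ is determined by its moments.

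\begin{defi}
The spectral shift function $\xi_\Omega\in L^1((0,\infty),e^{-\lambda}d\lambda)$ is determined by
\begin{equation}\label{defxi}
\tr\big(T_\Hp(t)-T_\Omega(t)\big)=t\int_0^\infty e^{-t\lambda}\xi_\Omega(\lambda)\,d\lambda,\qquad t=1,2,\ldots
\end{equation}
\end{defi}

Let $B_t\subset\C$ be the range of a Brownian loop of duration $t$ based at $0$. Its radius $\rho=\max\{|z|:z\in B_t\}$ has finite moments. We write
\[U[B_t]=\{z\in U:\,z+B_t\not\subset U\},\]
so that $4\pi t\,p^U_t(z,z)=\one_U(z)-\mathbb{P}(z\in U[B_t])$. We define the \emph{excess} of $\Omega$ by
\begin{equation}\label{excess}
e_\Omega(t):=\frac1t\tr\big(T_\Hp(t)-T_\Omega(t)\big)-\frac{A(\Omega)}{4\pi t^2}
=\frac{1}{4\pi t^2}\,\mathbb{E}\int_\C\big(\one_{\Omega[B_t]}-\one_{\Hp[B_t]}\big)\,dz,\qquad t>0.
\end{equation}
If $\Omega\triangle\Hp\subset\{|z|\leq R\}$, then the last integrand vanishes for $|z|>R+\rho$.

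By Bernstein's theorem, a function on $(0,\infty)$ is completely monotone if and only if it is the Laplace transform of a non-negative measure on $[0,\infty)$. Finite pointwise limits of such functions are completely monotone (cf. \cite[Ch.~1]{SSV}). From \eqref{defxi} and the uniqueness just mentioned we obtain the following criterion.

\begin{lemma}\label{criterion}
If $e_\Omega$ is completely monotone, then $\xi_\Omega(\lambda)\geq A(\Omega)\lambda/4\pi$ for almost every $\lambda>0$.
\end{lemma}

\subsection{A lower bound of finite rank}\label{sectrank}
We call $D\subset\Hp$ a \emph{bump} if it is the interior of a simple closed polygon which meets $\mathbb{R}$ in a segment $[-R,R]$, $R>0$. Let $\gamma:[0,\ell]\to\partial D$ be the positively oriented parametrisation by arc length with $\gamma(0)=\gamma(\ell)=0$. The resolvent $(H_\Hp-\zeta)^{-1}$ has the kernel
\[G^\Hp_\zeta(z,w)=G_\zeta(z-w)-G_\zeta(z-\overline w),\qquad G_\zeta(z)=\tfrac i4H^{(1)}_0(\sqrt\zeta\,|z|).\]
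For $\zeta>0$ we use the same notation for the limit from $\im\zeta>0$. Given bounded measurable functions $c_1,\ldots,c_m$ on $[0,\ell]$, we define a matrix by
\[M(\zeta)_{jl}=\int_0^\ell\!\!\int_0^\ell\overline{c_j(s)}\,G^\Hp_\zeta(\gamma(s),\gamma(t))\,c_l(t)\,dt\,ds.\]
The kernel has only logarithmic singularities, so $M$ is continuous on $\{\im\zeta\geq0\}\setminus\{0\}$. In what follows, $\arccot$ takes values in $(0,\pi)$.

\begin{prop}\label{rank}
Let $D$ be a bump and $\Omega=\Hp\setminus\overline D$. Then \eqref{defxi} holds for all $t>0$. Moreover, let $\lambda>0$ be a Lebesgue point of $\xi_\Omega-N_D$, and suppose that $4M(\lambda)=X+iI$ for a Hermitian matrix $X$ with eigenvalues $x_1,\ldots,x_m$. Then
\[\xi_\Omega(\lambda)-N_D(\lambda)\geq\frac1\pi\sum_{j=1}^m\arccot x_j.\]
\end{prop}

\begin{proof}
We consider $R_0=(H_\Hp+1)^{-1}$ and $R_1=(H_{\Hp\setminus\partial D}+1)^{-1}$ on $L^2(\Hp)$. By Lemma \ref{traceclass}, the difference of the two semigroups has trace norm $O(1+t^{-1/2})$. Hence $R_0-R_1$ is of trace class. Let $\eta$ be Krein's function of the pair $R_0,R_1$. As $\Hp\setminus\partial D$ is the disjoint union of $\Omega$ and $D$, the trace formula for $\varphi(x)=e^{t-t/x}$ gives
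\[\tr\big(T_\Hp(t)-T_\Omega(t)\big)=t\int_0^\infty e^{-t\lambda}\Big(\eta\big(\tfrac{1}{1+\lambda}\big)+N_D(\lambda)\Big)d\lambda,\qquad t>0.\]
This proves the first assertion and shows that $\xi_\Omega(\lambda)-N_D(\lambda)=\eta(\frac1{1+\lambda})$ almost everywhere.

The measures $\gamma_*(c_j\,ds)$ define a map $C:\C^m\to H^{-1}(\Hp)$, and $M(\zeta)=C^*(H_\Hp-\zeta)^{-1}C$. The map $C$ is injective because $M(\lambda)$ is invertible. We set
\[\widetilde R=R_0-R_0C\,M(-1)^{-1}C^*R_0.\]
The quadratic forms of $R_0$, $\widetilde R$ and $R_1$ at $u$ are the suprema of $2\re\langle u,v\rangle_{L^2}-\|v\|^2_{H^1}$ over $v$ in the spaces
\[H^1_0(\Hp)\supset\ker C^*\supset H^1_0(\Hp\setminus\partial D),\]
respectively. Hence $R_0\geq\widetilde R\geq R_1$, and so $\eta\geq\widetilde\eta$, where $\widetilde\eta$ is Krein's function of $R_0,\widetilde R$.

For $\sigma=(1+\zeta)^{-1}$ we have $R_0^2(R_0-\sigma)^{-1}=R_0-(H_\Hp-\zeta)^{-1}$, and therefore
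\[\det\big(I+(\widetilde R-R_0)(R_0-\sigma)^{-1}\big)=\frac{\det M(\zeta)}{\det M(-1)}.\]
If $\im\zeta>0$, then $\im M(\zeta)$ is positive definite. Thus the eigenvalues of $M(\zeta)$ have arguments in $(0,\pi)$. Their sum $a(\zeta)$ is a continuous branch of $\arg\det M(\zeta)$ which tends to $0$ as $\zeta\to-1$. It extends continuously to a real neighbourhood of $\lambda$, and $a(\lambda)=\sum_j\arccot x_j$. By \eqref{kreindet} we have $\widetilde\eta(\frac1{1+\lambda'})=a(\lambda')/\pi$ for almost all $\lambda'$ in this neighbourhood. Averaging over intervals that shrink to $\lambda$ completes the proof.
\end{proof}

\section{The boundary monodromy}
Let $D$ be a bump and $\lambda=k^2$ with $k>0$. On the unit circle $\{\omega=e^{i\phi}\}$ we use the scalar product $\langle a,b\rangle=\frac1{2\pi}\int_0^{2\pi}\overline a\,b\,d\phi$. Let $\mathcal H$ be the space of all square integrable functions $h=\sum_{n\geq1}h_n\omega^n$. The shift $Sh=\omega h$ on $\mathcal H$ has the adjoint $S^*h=h/\omega-h_1$. Following \cite{TW}, we consider the equation
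\begin{equation}\label{transport}
\dot h(s)=\frac{ik}{2}\Big(\dot\gamma(s)S^*+\overline{\dot\gamma(s)}\,S\Big)h(s),\qquad s\in[0,\ell].
\end{equation}
Its coefficient is bounded and skew-adjoint. Hence the \emph{monodromy} $V:h(0)\mapsto h(\ell)$ is unitary. In \cite{TW} and \cite{Baur} the coefficient has the opposite sign, and the substitution $\omega\mapsto-\omega$ shows that the two monodromies are unitarily equivalent. We quote two results.

\begin{theorem}[{\cite[Thm.~1.2]{TW}}]\label{thmTW}
The inequality \eqref{polya} holds for every bounded simply connected planar domain.
\end{theorem}

\begin{theorem}[{\cite[Thm.~1.1]{Baur}}]\label{thmBaur}
Let $D$ be bounded by a rectifiable Jordan curve. Then $V-I$ is of trace class. If $e^{-i\theta_j}$, $\theta_j\in(0,2\pi)$, are the eigenvalues of $V$ different from $1$, repeated according to multiplicity, then
\[N_D(\lambda)+\frac1{2\pi}\sum_j\theta_j=\frac{|D|}{4\pi}\,\lambda.\]
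\end{theorem}

We now attach a source on $\partial D$ to each solution of \eqref{transport}. For $\omega\in\C\setminus\{0\}$ we define the plane wave
\[E_\omega(z)=\exp\Big(\frac{ik}{2}\big(z/\omega+\overline z\,\omega\big)\Big).\]
It satisfies $\overline{E_\omega(z)}=E_{1/\overline\omega}(-z)$ and $E_\omega(\overline z)=E_{1/\omega}(z)$. We put
\[c(s)=-\frac{ik}{2}\,\dot\gamma(s)\,h_1(s),\qquad g(s,\omega)=E_\omega(-\gamma(s))\,h(s,\omega),\qquad f=h(\ell)-h(0),\]
and call $c$ the \emph{source} and $f$ the \emph{far field} of the solution. Then \eqref{transport} becomes
\begin{equation}\label{gdot}
\dot g(s,\omega)=c(s)\,E_\omega(-\gamma(s)).
\end{equation}
Since $\gamma(0)=\gamma(\ell)=0$, integration gives
\begin{equation}\label{farfield}
\int_0^\ell c(s)E_\omega(-\gamma(s))\,ds=f(\omega),\qquad\int_0^\ell\overline{c(s)}E_\omega(\gamma(s))\,ds=\overline{f(1/\overline\omega)}.
\end{equation}
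The first integral is holomorphic in $\C\setminus\{0\}$, and its Laurent series contains only positive powers. So $f$ is entire, $f(0)=0$, and \eqref{farfield} holds for all $\omega\neq0$.

We call a solution \emph{entire} if $h(0,\cdot)$ is an entire function. In this case the same argument, with \eqref{gdot} integrated over $[0,s]$, shows that each $h(s,\cdot)$ is entire. By the maximum principle it depends continuously on $s$, locally uniformly in $\omega$. If $h(0)$ is an eigenvector of $V$ for an eigenvalue different from $1$, then it is a multiple of $f$, and so the solution is entire.

\section{Main theorems}
Our first theorem is the P\'olya inequality from the introduction.

\begin{theorem}\label{mainI}
Let $\Omega\subset\C$ be open, with $\C\setminus\Omega$ connected and $\Omega\triangle\Hp$ bounded. Then
\[\xi_\Omega(\lambda)\geq\frac{|\Hp\setminus\Omega|-|\Omega\setminus\Hp|}{4\pi}\,\lambda\qquad\text{for almost every }\lambda>0.\]
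\end{theorem}

The second theorem concerns periodic walls. The left hand side of \eqref{surface} below is the boundary term of the heat trace per unit length. Accordingly, the measure on the right hand side is the boundary term of the counting function.

\begin{theorem}\label{mainII}
Let $\Omega\subset\C$ be open with connected complement. Assume that $\Omega+L=\Omega$ and $\{\im z>R\}\subset\Omega\subset\{\im z>-R\}$ for some $L,R>0$. Then there is a non-negative measure $\mu$ on $[0,\infty)$ such that
\begin{equation}\label{surface}
\frac1L\int_{\Omega\cap\{0<\re z<L\}}\Big(\frac1{4\pi t}-p^\Omega_t(z,z)\Big)dz
=t\int_{[0,\infty)}e^{-t\lambda}\Big(\frac{\sqrt\lambda}{4\pi}\,d\lambda+d\mu(\lambda)\Big),\qquad t>0.
\end{equation}
For a half-plane, $\mu=0$.
\end{theorem}

Let now $K\subset\C$ be compact and symmetric with respect to $\mathbb{R}$. On functions which are odd under this reflection, the operators $H_\C$ and $H_{\C\setminus K}$ are unitarily equivalent to $H_\Hp$ and $H_{\Hp\setminus K}$. If $K$ is connected, then it meets $\mathbb{R}$, and so $\Hp\setminus K$ is a perturbed half-plane. Theorem \ref{mainI} yields the following.

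\begin{cor}
The odd part of the scattering phase of a connected, mirror symmetric planar obstacle $K$ is at least $|K|\lambda/8\pi$ for almost every $\lambda>0$.
\end{cor}

Both theorems rest on the next identity.

\begin{prop}\label{energy}
Let $D$ be a bump, and let $h$ be an entire solution of \eqref{transport} with source $c$ and far field $f$. Then
\[\int_0^\ell\!\!\int_0^\ell\overline{c(s)}\,G^\Hp_\lambda(\gamma(s),\gamma(t))\,c(t)\,dt\,ds
=\frac i2\langle h(\ell),f\rangle-\frac1{4\pi}\int_0^1\big|f(r)-f(1/r)\big|^2\,\frac{dr}{r}.\]
\end{prop}

\section{Proofs}
We prove Proposition \ref{energy} first and deduce Theorem \ref{mainI} for subsets of $\Hp$. This special case gives Theorem \ref{mainII}, which in turn gives Theorem \ref{mainI} in general.

\subsection{Proof of Proposition \ref{energy}}
We write $G=G_\lambda$ and use the contour integrals $\Phi[a](z,\alpha)$ and $\Phi=\Phi[1]$ of Appendix \ref{appSommerfeld}. We compute the direct and the reflected part of $G^\Hp_\lambda$ separately.

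\subsubsection*{The direction of the chords}
As in Hopf's proof of the Umlaufsatz \cite{Hopf}, we consider the convex set
\[\{(s,t):0\leq t<s\leq\ell\}\setminus\{(\ell,0)\}.\]
The function $\gamma(s)-\gamma(t)$ has no zero on this set, and so it has a continuous argument $\alpha(s,t)$. We normalise it by
\[\alpha(s,0)=\vartheta(s):=\arg\gamma(s)\in[0,\pi],\qquad 0<s<\ell.\]
If $s$ and $t$ run through two given edges, where $0$ is counted as a vertex, then $\gamma(s)-\gamma(t)$ stays in a closed half-plane bounded by a line through $0$. Hence $\alpha$ is bounded.

Near the corner $(\ell,0)$ the number $\gamma(s)-\gamma(t)$ is negative and $\vartheta(s)=\pi$, so that $\alpha=\pi$ there. Since $\vartheta(t)=0$ for small $t$, continuity gives $\alpha(\ell,t)=\vartheta(t)+\pi$ for all $0<t<\ell$. For $t>s$ we define $\alpha(s,t)=\alpha(t,s)+\pi$, which is again an argument of $\gamma(s)-\gamma(t)$. Then
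\begin{equation}\label{ends}
\alpha(s,0)=\vartheta(s),\qquad\alpha(s,\ell)=\vartheta(s)+2\pi,\qquad 0<s<\ell.
\end{equation}

\subsubsection*{The direct part}
We introduce the kernel
\[\mathcal K(s,t)=\Phi\big(\gamma(s)-\gamma(t),\alpha(s,t)\big),\]
which has at most logarithmic singularities by \eqref{Phiexplicit}. According to \eqref{split}, the sum $\mathcal K(s,t)+\overline{\mathcal K(t,s)}$ equals $4\pi G(\gamma(s)-\gamma(t))$ if $t<s$. It equals the complex conjugate of this number if $t>s$. As $G(z)-\overline{G(z)}=\frac i2J_0(k|z|)$, we obtain
\begin{equation}\label{decomp}
G(\gamma(s)-\gamma(t))=\frac{\mathcal K(s,t)+\overline{\mathcal K(t,s)}}{4\pi}+\frac i2\,J_0\big(k|\gamma(s)-\gamma(t)|\big)\,\one_{t>s}.
\end{equation}

Let us abbreviate $\kappa=\langle f,h(\ell)\rangle$. By \eqref{gdot},
\[\overline{c(s)}\,J_0\big(k|\gamma(s)-\gamma(t)|\big)\,c(t)=\langle\dot g(s),\dot g(t)\rangle,\qquad
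\langle\dot g(s),g(s)\rangle=\overline{c(s)}\,\langle1,h(s)\rangle=0.\]
Consequently,
\begin{equation}\label{volterra}
\iint_{t>s}\overline{c(s)}\,J_0\big(k|\gamma(s)-\gamma(t)|\big)\,c(t)\,dt\,ds=\int_0^\ell\langle\dot g(s),g(\ell)-g(s)\rangle\,ds=\kappa.
\end{equation}

Next we fix $s\in(0,\ell)$ and consider
\[F(t)=\Phi[h(t)]\big(\gamma(s)-\gamma(t),\alpha(s,t)\big),\qquad t\neq s.\]
The integrand of this contour integral is $E_\omega(\gamma(s))\,g(t,\omega)/\omega$. By property i) in Appendix \ref{appSommerfeld}, the contour can be kept fixed locally in $t$. Thus \eqref{gdot} shows that $F$ is locally Lipschitz and
\[F'(t)=\mathcal K(s,t)\,c(t)\]
away from the vertices. On the contour we have $|E_\omega(\gamma(s)-\gamma(t))|\leq1$. Moreover, $\alpha$ is bounded and $h(t,\omega)/\omega$ is entire. By dominated convergence and Cauchy's theorem, $F(t)$ tends to $\int_0^1h(s,r)\,dr/r$ as $t\to s$ from either side. So there is no contribution from $t=s$. From \eqref{ends} and the properties ii) and iii) in Appendix \ref{appSommerfeld} we get
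\begin{align*}
\int_0^\ell\mathcal K(s,t)c(t)\,dt&=\Phi[h(\ell)]\big(\gamma(s),\vartheta(s)+2\pi\big)-\Phi[h(0)]\big(\gamma(s),\vartheta(s)\big)\\
&=\int_0^1E_r(\gamma(s))f(r)\,\frac{dr}r-i\int_0^{2\pi}E_{e^{i\phi}}(\gamma(s))\,h(\ell,e^{i\phi})\,d\phi.
\end{align*}
Both integrands are bounded. We multiply by $\overline{c(s)}$, integrate in $s$ and use \eqref{farfield}:
\[\iint\overline{c(s)}\,\mathcal K(s,t)\,c(t)\,dt\,ds=\int_0^1f(r)\overline{f(1/r)}\,\frac{dr}r-2\pi i\kappa.\]
We combine this with \eqref{decomp} and \eqref{volterra}. Since $\im\kappa+\frac i2\kappa=\frac i2\overline\kappa$, the result is
\begin{equation}\label{direct}
\iint\overline{c(s)}\,G(\gamma(s)-\gamma(t))\,c(t)\,dt\,ds=\frac i2\langle h(\ell),f\rangle+\frac1{2\pi}\re\int_0^1f(r)\overline{f(1/r)}\,\frac{dr}r.
\end{equation}

\subsubsection*{The reflected part}
By \eqref{farfield} and $E_\omega(\overline z)=E_{1/\omega}(z)$,
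\[\iint\overline{c(s)}\,E_\omega\big(\gamma(s)-\overline{\gamma(t)}\big)\,c(t)\,dt\,ds=\overline{f(1/\overline\omega)}\,f(1/\omega).\]
We apply \eqref{weyl} at the point $\gamma(s)-\overline{\gamma(t)}+i\varepsilon\in\Hp$, integrate against $\overline{c(s)}c(t)$, and let $\varepsilon\searrow0$. The modulus of this point is at least $|\gamma(s)-\gamma(t)|$, so dominated convergence applies to the term containing $G$. In the radial integral we use monotone convergence, since $E_r(i\varepsilon)=E_{-1/r}(i\varepsilon)$ increases to $1$. This gives
\begin{multline*}
4\pi\iint\overline{c(s)}\,G\big(\gamma(s)-\overline{\gamma(t)}\big)\,c(t)\,dt\,ds\\
=\int_0^1\big(|f(1/r)|^2+|f(-r)|^2\big)\frac{dr}r+i\int_0^\pi\overline{f(e^{i\phi})}\,f(e^{-i\phi})\,d\phi.
\end{multline*}
The function $f(\omega)\overline{f(\overline\omega)}/\omega$ is entire. Cauchy's theorem on the lower half of the unit disc shows that the last term equals
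\[\int_{-1}^1|f(r)|^2\,\frac{dr}r=\int_0^1\big(|f(r)|^2-|f(-r)|^2\big)\frac{dr}r.\]
Hence
\begin{equation}\label{reflected}
\iint\overline{c(s)}\,G\big(\gamma(s)-\overline{\gamma(t)}\big)\,c(t)\,dt\,ds=\frac1{4\pi}\int_0^1\big(|f(r)|^2+|f(1/r)|^2\big)\frac{dr}r.
\end{equation}
Subtracting \eqref{reflected} from \eqref{direct} proves Proposition \ref{energy}.

\subsection{Proof of Theorem \ref{mainI} for $\Omega\subset\Hp$}\label{sectsub}
We show in three steps that $e_\Omega$ is completely monotone for every perturbed half-plane $\Omega\subset\Hp$. By Lemma \ref{criterion}, this implies the theorem in this case.

\subsubsection*{Step 1: Bumps}
Let $\Omega=\Hp\setminus\overline D$ for a bump $D$, and let $\lambda>0$ be a Lebesgue point of $\xi_\Omega-N_D$. We take finitely many eigenphases $\theta_1,\ldots,\theta_m$ from Theorem \ref{thmBaur} and corresponding orthonormal eigenvectors $f_1,\ldots,f_m$ of $V$. Let $h^j$ be the solution of \eqref{transport} with $h^j(0)=(e^{-i\theta_j}-1)^{-1}f_j$, and let $c_j$ be its source. Then $h^j$ is entire, its far field is $f_j$, and
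\[h^j(\ell)=\frac{f_j}{1-e^{i\theta_j}}=\frac12\Big(1+i\cot\frac{\theta_j}2\Big)f_j.\]
We apply Proposition \ref{energy} to all complex linear combinations of the $h^j$. It follows that the matrix from Section \ref{sectrank} satisfies $4M(\lambda)=X+iI$, where $X$ is Hermitian and
\[X\leq\diag\Big(\cot\frac{\theta_1}2,\ldots,\cot\frac{\theta_m}2\Big).\]
As $\arccot$ is decreasing, the min-max principle and Proposition \ref{rank} yield
\[\xi_\Omega(\lambda)\geq N_D(\lambda)+\frac1{2\pi}\sum_{j=1}^m\theta_j.\]
Exhausting all eigenphases, we obtain $\xi_\Omega(\lambda)\geq|D|\lambda/4\pi$ from Theorem \ref{thmBaur}. Since \eqref{defxi} holds for all $t>0$, the excess $e_\Omega$ is the Laplace transform of the non-negative function $\xi_\Omega(\lambda)-|D|\lambda/4\pi$.

\subsubsection*{Step 2: Simply connected domains}
Let $\Omega\subset\Hp$ be a simply connected domain such that $\Hp\setminus\Omega\subset\{|z|<R-2\}$ for some $R\in\mathbb{N}$, $R\geq3$. Consider those closed squares of the grid $j^{-1}\mathbb{Z}^2$ which are contained in $\Omega$. Let $U_j$ be the unbounded component of the interior of their union. Then $\overline{U_j}\subset\Omega$, and $U_j$ agrees with $\{\im z>1/j\}$ for $|z|\geq R$.

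We claim that $\partial U_j$ is a single simple polygonal line. Indeed, let $q$ be a grid square outside $U_j$ which has an edge on $\partial U_j$. Then $q$ is not contained in $\Omega$. Since $\Omega$ is simply connected, no Jordan curve in $\Omega$ encloses the interior of $q$. If two squares of $U_j$ met diagonally at a vertex $v$, with the other two squares at $v$ outside $U_j$, then a Jordan curve in $U_j\cup\{v\}$ would enclose one of the latter. So $\partial U_j$ is a one-dimensional manifold. A compact component of it would again be a Jordan curve in $\Omega$ enclosing such a square. As $\partial U_j$ has only two ends, the claim follows.

Consequently $D_j=\big((-R,R)\times(0,R)\big)\setminus\overline{U_j}$ is a bump. The domains $\Omega_j=\Hp\setminus\overline{D_j}$ are contained in $\Omega$, and every compact subset of $\Omega$ lies in $\Omega_j$ for all large $j$. Hence $\one_{\Omega_j[B_t]}\to\one_{\Omega[B_t]}$ pointwise. By \eqref{excess} and dominated convergence, $e_{\Omega_j}(t)\to e_\Omega(t)$ for every $t>0$. So $e_\Omega$ is completely monotone by Step 1.

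\subsubsection*{Step 3: Cavities}
Let $\Omega\subset\Hp$ be any perturbed half-plane. Its complement is connected and unbounded, so its components are simply connected. Exactly one of them, say $\Omega_\infty$, is unbounded, and Step 2 applies to it. Since $B_t$ is connected, \eqref{excess} gives
\[e_\Omega(t)=e_{\Omega_\infty}(t)+\sum_U\frac{\mathbb{E}\,|U[B_t]|}{4\pi t^2}
=e_{\Omega_\infty}(t)+\sum_U\int_0^\infty e^{-t\lambda}\Big(\frac{|U|}{4\pi}\lambda-N_U(\lambda)\Big)d\lambda,\]
where $U$ runs through the bounded components. The integrands are non-negative by Theorem \ref{thmTW}, and so $e_\Omega$ is completely monotone.

\subsection{Proof of Theorem \ref{mainII}}
For an open set $U$ and $x\in\mathbb{R}$, let $\beta_U(x)$ be the length of $U[B_t]\cap\{\re z=x\}$. This random variable is invariant under vertical translations of $U$. It depends only on $B_t$ and on the part of $U$ in the strip $|\re z-x|\leq\rho$. For $\Omega$ as in the theorem we set
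\[e^{\rm per}_\Omega(t)=\frac1{4\pi t^2}\,\mathbb{E}\int_0^L\big(\beta_\Omega(x)-\beta_\Hp(x)\big)\,dx.\]
For the half-plane, the left hand side of \eqref{surface} is
\[\frac1{4\pi t}\int_0^\infty e^{-y^2/t}\,dy=\frac1{8\sqrt{\pi t}}=t\int_0^\infty e^{-t\lambda}\frac{\sqrt\lambda}{4\pi}\,d\lambda.\]
For $\Omega$ it equals this value plus $t\,e^{\rm per}_\Omega(t)/L$. So we have to show that $e^{\rm per}_\Omega$ is completely monotone.

After a vertical translation and a change of $R$, we can assume that $\{\im z>R\}\subset\Omega\subset\Hp$. Let $Z=\C\setminus\Omega$, and let $\Omega_n$ be the complement of the closed set
\[Z_n=\{\im z\leq0\}\,\cup\,\big(\{0,nL\}\times[0,R]\big)\,\cup\,\big(Z\cap\{0\leq\re z\leq nL\}\big).\]
The set $Z_n$ is connected. Indeed, its first two pieces form a connected set. An open and closed subset of $Z_n$ which misses them lies in the open strip $0<\re z<nL$. It is therefore a proper open and closed subset of $Z$, and thus empty. So $\Omega_n\subset\Hp$ is a perturbed half-plane, and $e_{\Omega_n}$ is completely monotone by Section \ref{sectsub}.

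If $\dist(x,\{0,nL\})>\rho$, then $\beta_{\Omega_n}(x)=\beta_\Omega(x)$ for $x\in[0,nL]$, and $\beta_{\Omega_n}(x)=\beta_\Hp(x)$ otherwise. All three functions take values in $[0,R+\rho]$. By \eqref{excess},
\begin{equation}\label{ends2}
\big|e_{\Omega_n}(t)-n\,e^{\rm per}_\Omega(t)\big|\leq\frac{\mathbb{E}\,[\rho(R+\rho)]}{\pi t^2}.
\end{equation}
Hence $e^{\rm per}_\Omega$ is the pointwise limit of $e_{\Omega_n}/n$, and so it is completely monotone.

\subsection{Proof of Theorem \ref{mainI} in the general case}
Let $\Omega$ be a perturbed half-plane with $\Omega\triangle\Hp\subset\{|z|<R\}$. For $L>2R$, let $\Omega^L$ be the $L$-periodic open set which agrees with $\Omega$ in the strip $|\re z|\leq L/2$. The part of $\C\setminus\Omega$ in this strip is a retract of $\C\setminus\Omega$, and so it is connected. Thus $\Omega^L$ has connected complement, and $e^{\rm per}_{\Omega^L}$ is completely monotone by the previous subsection.

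For fixed $B_t$, the two integrals
\[\int_{-L/2}^{L/2}\big(\beta_{\Omega^L}-\beta_\Hp\big)\,dx\qquad\text{and}\qquad\int_{\mathbb{R}}\big(\beta_\Omega-\beta_\Hp\big)\,dx\]
coincide as soon as $L>2(R+\rho)$. In both of them only points with $|z|\leq R+\rho$ contribute, so they are bounded in modulus by $\pi(R+\rho)^2$. By dominated convergence, $e^{\rm per}_{\Omega^L}(t)\to e_\Omega(t)$ as $L\to\infty$. Hence $e_\Omega$ is completely monotone, and Lemma \ref{criterion} finishes the proof.

\section{Sharpness and bounded domains}
We conclude with two examples that show what can and what cannot be expected beyond Theorem \ref{mainI}.

\subsubsection*{Example I: There is no boundary term}
For $a>0$ let $\Omega_n=\Hp\setminus\big([0,n]\times[0,a]\big)$. These are the domains in \eqref{ends2} for the flat wall $\Omega=\{\im z>a\}$, with $L=1$ and $R=a$. Here $e^{\rm per}_\Omega=0$, and so
\[\int_0^\infty e^{-\lambda}\Big(\xi_{\Omega_n}(\lambda)-\frac{na}{4\pi}\lambda\Big)d\lambda\leq C(1+a)\]
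with an absolute constant $C$. The integrand is non-negative by Theorem \ref{mainI}, while the area and the perimeter of the obstacle tend to infinity with $n$. Thus there is no set of energies of positive measure on which the constant $1/4\pi$ can be increased, or on which a positive multiple of the perimeter can be added. This remains so for obstacles that are much thinner than the wavelength.

\subsubsection*{Example II: A buried cavity}
Let $U$ be a bounded open set whose closure lies in the open lower half-plane, and let $\Omega=\Hp\cup U$. Then $\xi_\Omega=-N_U$ and $A(\Omega)=-|U|$. Since $N_U$ is right continuous, the inequality of Theorem \ref{mainI} for $\Omega$ is exactly \eqref{polya} for $U$. The complement of $\Omega$ is connected if $U$ is a simply connected domain, and so Theorem \ref{mainI} contains Theorem \ref{thmTW}. Removing the connectedness assumption from Theorem \ref{mainI} would prove P\'olya's Dirichlet conjecture for all bounded planar domains, which we do not claim.

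\section*{Appendix}
\appendix

\section{Krein's function}\label{appKrein}
The following facts can be found in \cite[Ch.~8]{Yafaev}. Let $P,Q$ be selfadjoint operators with spectra in $[0,1]$ such that $P-Q$ is of trace class. Then there is a unique real function $\eta=\eta_{P,Q}\in L^1(0,1)$ such that
\[\tr\big(\varphi(P)-\varphi(Q)\big)=\int_0^1\varphi'(x)\,\eta(x)\,dx,\qquad\varphi\in C^\infty([0,1]).\]
It has the following properties.
\begin{enumerate}
\item[i)] $\eta_{P,Q}=\eta_{P,P'}+\eta_{P',Q}$ whenever all three functions are defined.
\item[ii)] If $P\geq Q$, then $\eta_{P,Q}\geq0$.
\item[iii)] For $\sigma\notin[0,1]$, with the branch of the logarithm that vanishes at infinity,
\begin{equation}\label{kreindet}
\log\det\big(I+(Q-P)(P-\sigma)^{-1}\big)=-\int_0^1\frac{\eta(x)}{x-\sigma}\,dx.
\end{equation}
In particular, for almost every $x$ the argument of the determinant at $\sigma=x-i0$ is $\pi\eta(x)$.
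\end{enumerate}

\section{Sommerfeld integrals}\label{appSommerfeld}
Let $z=|z|e^{i\alpha}\neq0$ with $\alpha\in\mathbb{R}$. For $\omega=re^{i\phi}$ we have
\begin{equation}\label{modulus}
|E_\omega(z)|=\exp\Big(-\frac{k|z|}2\Big(\frac1r-r\Big)\sin(\alpha-\phi)\Big).
\end{equation}
Let $\mathcal C(\alpha)$ be the contour which runs along the radius from $0$ to $e^{i(\alpha-\pi/2)}$, and then along the arc $e^{i\phi}$ from $\phi=\alpha-\pi/2$ to $\phi=0$. For an entire function $a$ we define
\[\Phi[a](z,\alpha)=\int_{\mathcal C(\alpha)}E_\omega(z)\,a(\omega)\,\frac{d\omega}\omega.\]
The definition, \eqref{modulus} and Cauchy's theorem give the following properties.
\begin{enumerate}
\item[i)] The contour can be replaced by $\mathcal C(\alpha')$ if $|\alpha'-\alpha|<\pi/2$. The integrand then still decays exponentially at $\omega=0$.
\item[ii)] If $0<\alpha<\pi$, then $\Phi[a](z,\alpha)=\int_0^1E_r(z)a(r)\,dr/r$. If $a(0)=0$, this also holds for $\alpha\in\{0,\pi\}$, since the integrand is then bounded on the sector between the two radii.
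\item[iii)] $\Phi[a](z,\alpha+2\pi)=\Phi[a](z,\alpha)-i\int_0^{2\pi}E_{e^{i\phi}}(z)\,a(e^{i\phi})\,d\phi$.
\end{enumerate}
For $\Phi=\Phi[1]$ we have explicitly
\begin{equation}\label{Phiexplicit}
\Phi(z,\alpha)=\int_0^\infty e^{-k|z|\sinh u}\,du-i\int_{\pi/2}^{\alpha}e^{ik|z|\cos\psi}\,d\psi.
\end{equation}
The integral representations of $J_0$ and $Y_0$ in \cite[\S10.9]{DLMF} show that $G(z)=\frac i4H_0^{(1)}(k|z|)$ satisfies
\[4\pi G(z)=2\int_0^\infty e^{-k|z|\sinh u}\,du+i\int_{-\pi/2}^{\pi/2}e^{ik|z|\cos\psi}\,d\psi.\]
Comparing this with \eqref{Phiexplicit}, we obtain
\begin{equation}\label{split}
4\pi G(z)=\Phi(z,\alpha)+\overline{\Phi(-z,\alpha+\pi)}.
\end{equation}
Finally, \eqref{Phiexplicit} also gives $\Phi(-z,\alpha+\pi)=\Phi(z,\alpha)-i\int_0^\pi E_{e^{i\phi}}(-z)\,d\phi$. Together with \eqref{split} and ii), this yields the classical expansion into plane waves
\begin{equation}\label{weyl}
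4\pi G(z)=\int_0^1\big(E_r(z)+E_{-1/r}(z)\big)\frac{dr}r+i\int_0^\pi E_{e^{i\phi}}(z)\,d\phi,\qquad z\in\Hp.
\end{equation}

\end{document}
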